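# Ridge forecasts at the end of the sample: exact accuracy, cross-validation, and efficient tuning under serial dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time series forecast is made from the latest observation, which is correlated with the estimation sample. We derive the mean squared error of ridge forecasts in this situation, with relative error $O(1/T)$ for sample size $T$ and any number of predictors. The result holds for weakly dependent stationary Gaussian processes, including vector autoregressions and factor models with loadings of any strength. It shows that ridge regression implicitly adds an autoregressive correction to its forecast. Neither the risk at an independent test point nor leave-one-out cross-validation then equals the actual forecast risk. We give a frequency-domain criterion that estimates the actual risk at rate $T^{-1/2}$ without a model for the dependence, and use it to match the best penalty asymptotically. For the diffusion index model, we find the exact consistency threshold and convergence rate of ridge forecasts.

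## 1 Introduction

Ridge regression is a standard way to forecast with many macroeconomic predictors. It competes with principal components in the diffusion index model (Stock and Watson, 2002; De Mol et al., 2008), and it is the posterior mean in large Bayesian vector autoregressions (Bańbura et al., 2010). Boot and Keijsers (2025) bound its convergence rate under weak loadings. They also report that it is more robust to serial correlation than their theory explains. Upper bounds cannot tell us how accurate the forecast is, how serial correlation affects it, or how to choose the penalty.

Exact risk formulas answer such questions for independent data. Forecasting adds three difficulties. Predictors differ in their persistence, outcomes feed back into future predictors, and the forecast origin depends on the estimation sample. In this paper we allow for all three.

Our main result is a formula for the mean squared forecast error (MSFE) at any horizon. One step ahead, it reads
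$$
\mathrm{MSFE}=\big(1+O(T^{-1})\big)\,\exp\Big(\int\log g\Big)\int\frac{\rho}{g},
$$
where the integrals average over frequencies and $g,\rho$ solve explicit equations in the spectral density of the data. The error term is uniform in the number of predictors $N$ and in the strength of any factors. The forecasting equation may be misspecified. Least squares and minimum-norm interpolation are covered, away from the interpolation threshold.

Next, we show that the MSFE can be estimated at rate $T^{-1/2}$ from a single fit. The estimator uses the periodogram of the residuals and the leverage of each frequency, and has no bandwidth or block length. A forecast combination based on it is asymptotically as accurate as the best of polynomially many candidates. Leave-one-out and generalized cross-validation converge to a different quantity.

We work out two applications. In a correctly specified vector autoregression with independent errors, the MSFE is 2.32, cross-validation reports 1.47, and the risk at an independent test point is 8.92. In a diffusion index model with loading strength $N^\alpha$, ridge forecasts can be consistent if and only if $N^{1-\alpha}/T\to0$, and serial correlation slows their convergence when $N/T\to\infty$.

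We assume stationarity and a known zero mean throughout. We assume Gaussian data except in Theorem 4. Principal component and random projection forecasts are not analyzed.

**Related literature.** For independent observations, exact ridge risks are given by Dobriban and Wager (2018), Hastie et al. (2022) and Cheng and Montanari (2024), whose effective penalty we use as a normalization. Patil et al. (2021) prove that cross-validation is consistent in that setting. He (2024) studies ridge regression in factor-augmented models with random coefficients.

The closest work is Atanasov et al. (2024). They derive limiting risks with correlated samples and a correlated test point, and show that generalized cross-validation fails. All their predictors share one autocorrelation structure, and the errors are independent of the predictors. Their corrected criterion for forecasting further requires that this structure is known and shared by the errors. These conditions exclude lagged outcomes, as well as factors whose persistence differs from that of the idiosyncratic errors. Moniri and Hassani (2025) and Lahiry and Tieplova (2026) obtain the estimation error of ridge regression under dependent designs. Mikusheva and Sølvsten (2023) show that feedback can make least squares with many regressors inconsistent. Nagel (2025) observes that interpolating forecasts with persistent predictors act like weighted averages of recent outcomes, an effect related to the filter found here.

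Ing and Wei (2003, 2005) study forecasts from the same realization in autoregressions of slowly increasing order. There the risk agrees with the independent-realization risk to second order. Bergmeir et al. (2018) justify cross-validation for autoregressions with uncorrelated errors. Corollary 1 shows that neither conclusion extends to $N\asymp T$.

Our proofs combine the Gaussian calculus of random matrices (Pastur and Shcherbina, 2011) with the second-order Stein identity of Bellec and Zhang (2021), which Bellec (2023) applies to risk estimation with independent data. Equation (2) is a frequency-domain version of the equation of Wagner et al. (2012) for independent observations with different covariances. The idea of leaving out a frequency appears in spectral estimation (Hurvich, 1985).

**Notation.** We write $\int\phi=(2\pi)^{-1}\int_{-\pi}^{\pi}\phi(\omega)\,d\omega$ and $\phi_j=\int\phi\, e^{ij\omega}$. A prime denotes transposition without conjugation. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The constants $C$, $T_0$ and those in $O(\cdot)$ depend only on the constant $M$ in the assumptions.

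## 2 Model and forecasts

### 2.1 Ridge forecasts

Fix a horizon $h\ge1$. Let $z_t=(x_t',y_{t+h})'$, with $x_t\in\mathbb R^N$, be stationary with mean zero and nonsingular variance. Write $\Gamma_j=E[x_{t+j}x_t']$, $\Sigma=\Gamma_0$ and $S(\omega)=\sum_j\Gamma_je^{-ij\omega}$.

At the forecast origin $n=T+h$, the estimation sample is $X=(x_1,\dots,x_T)'$ and $y=(y_{1+h},\dots,y_{T+h})'$. The forecast of $y_{n+h}$ is
$$
\hat y=x_n'\hat\beta,\qquad \hat\beta=(X'X+T\lambda I)^{-1}X'y, \tag{1}
$$
where $\lambda=0$ is understood as a limit. We define $\mathrm{MSFE}=E(y_{n+h}-\hat y)^2$. A prior mean or a positive definite penalty matrix is accommodated by transforming $z_t$ linearly.

Let $d_k=\operatorname{tr}[\Sigma^k(\Sigma+\kappa I)^{-k}]$ for $k=1,2$. Here $\kappa=0$ if $\lambda=0$ and $N\le T$. Otherwise $\kappa>0$ is the unique solution of $\lambda/\kappa+d_1/T=1$. Put $\eta=1-d_1/T$, so that $\lambda=\kappa\eta$.

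### 2.2 The implicit filter

Define a positive, even, continuous function $g$ and a matrix $Q$ by
$$
g(\omega)=\eta+\frac1T\operatorname{tr}[S(\omega)Q],\qquad Q=\Big(\kappa I+\int\frac Sg\Big)^{-1}. \tag{2}
$$
For serially uncorrelated predictors, $g\equiv1$. With $s_{xy}=\sum_jE[y_{t+h+j}x_t]e^{-ij\omega}$, let
$$
\bar\beta=Q\int\frac{s_{xy}}g,\qquad u_t=y_{t+h}-x_t'\bar\beta,\qquad \sigma^2=\operatorname{Var}(u_t).
$$
Thus $\bar\beta$ is a population ridge coefficient that weights frequency $\omega$ by $1/g(\omega)$.

Let $s_u$ be the spectral density of $u_t$, scaled so that $\int s_u=\sigma^2$. Put $\mu_j=E[u_{t+j}x_t]$ and $s_{xu}=\sum_j\mu_je^{-ij\omega}$. Define $\rho$ and $V$ by the linear equations
$$
\rho(\omega)=s_u(\omega)+\operatorname{tr}[S(\omega)V],\qquad V=\frac1T\,Q\Big(\int\frac{\rho S+s_{xu}s_{xu}'}{g^2}\Big)Q. \tag{3}
$$

Finally, consider a scalar process $\xi_t$ with spectral density $g$. Let $\sum_{j\ge0}\pi_j\xi_{T-j}$ be its best linear predictor of $\xi_{T+h}$, and let
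$$
a_h(\omega)=1-\sum_{j\ge0}\pi_je^{-i(h+j)\omega}
$$
be the prediction error filter. The Kolmogorov–Szegő formula gives $|a_1|^2=\exp(\int\log g)/g$.

### 2.3 Estimating forecast accuracy

Let $K=(XX'+T\lambda I)^{-1}$. For least squares, let $K=I-X(X'X)^{-1}X'$. Put $v=Ky$ and $\iota_\omega=T^{-1/2}(e^{it\omega})_{t=1}^T$, and define
$$
k(\omega)=\iota_\omega^*K\iota_\omega,\qquad I_v(\omega)=|\iota_\omega^*v|^2 .
$$
When $\eta>0$, $v$ is the residual vector and $k(\omega)$ is one minus the leverage of frequency $\omega$, up to a common scale.

Let $\hat a_h$ be the prediction error filter of the spectral density $1/k$. We propose the criterion
$$
\hat R=\int|\hat a_h|^2\frac{I_v}{k^2},\qquad\text{which for }h=1\text{ is}\qquad \hat R=\exp\Big(-\int\log k\Big)\int\frac{I_v}k. \tag{4}
$$
If $k$ has a zero, set $\hat R=1$. For comparison, leave-one-out and generalized cross-validation are
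$$
\mathrm{LOO}=\frac1T\sum_t\frac{v_t^2}{K_{tt}^2},\qquad \mathrm{GCV}=\frac{v'v/T}{(\operatorname{tr}K/T)^2}.
$$
All three criteria are invariant to the scale of $K$, and $\hat R=\mathrm{GCV}$ when $k$ is constant.

## 3 Theory

We use two assumptions, with a fixed constant $M>1$.

**Assumption 1.**

(i) The process $z_t$ is Gaussian.

(ii) The largest canonical correlation $\chi_j$ between $z_t$ and $z_{t+j}$ satisfies $\sum_{j\in\mathbb Z}(1+|j|)\chi_j\le M$.

(iii) For every $a$, the error in linearly predicting $a'x_t$ from its own past has variance at least $a'\Sigma a/M$.

**Assumption 2.** We have $d_2\le(1-1/M)T$. In addition, either $d_1\le(1-1/M)T$, or $S(\omega)\succeq\Sigma/M$ for all $\omega$.

Assumption 2 keeps the estimator away from the interpolation threshold. For least squares it says $N\le(1-1/M)T$. Neither assumption bounds the eigenvalues of $\Sigma$.

Consider the diffusion index model $x_t=\Lambda f_t+e_t$, $y_{t+h}=f_t'\gamma+\varepsilon_{t+h}$. Suppose that $(f_t,e_t,\varepsilon_{t+h})$ satisfies (i) and (ii), and that the spectral density of $(f_t,e_t)$ is at least $1/M$ times its variance. Then Assumption 1 holds and $S\succeq\Sigma/M$, for every $\Lambda$ and $\gamma$.

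For a vector autoregression, let $x_t$ stack $p$ lags of a Gaussian process that has $y_t$ as a coordinate. Suppose that its spectral density is bounded below and that the norms of its autocovariances are summable with weights $1+|j|$. Then Assumption 1 holds with $M$ depending only on these bounds, $p$ and $h$. Part (iii) follows from the Kolmogorov–Szegő formula and Mahler's inequality: the coefficients of a polynomial of degree below $p$ are at most $2^p$ times the geometric mean of its modulus on the unit circle.

### 3.1 Accuracy at the end of the sample

**Theorem 1.** *Let Assumptions 1 and 2 hold and $T\ge T_0$. Then (2) and (3) have unique solutions, with $1/C\le g\le C$ and $V\succeq0$. For any mean-zero target $\tau$ that is jointly Gaussian with the process, define*
$$
R(\tau)=\operatorname{Var}\Big(\tau-x_n'\bar\beta-\sum_{j\ge0}\pi_ju_{T-j}\Big)+\int|a_h|^2\operatorname{tr}(SV). \tag{5}
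$$
*Then*
$$
\big|E(\tau-\hat y)^2-R(\tau)\big|\le\frac{C\sigma}T\Big(\sqrt{R(\tau)}+\sigma\sqrt{\frac{1+d_2}T}\Big). \tag{6}
$$
*In particular,*
$$
\mathrm{MSFE}=\big(1+O(T^{-1})\big)\int|a_h|^2\rho. \tag{7}
$$

By (5), the ridge forecast behaves as the sum of a population forecast, an autoregressive correction in past errors, and estimation noise. The correction arises because $x_n$ resembles the last rows of $X$, whose errors the regression has partly fitted. Its coefficients depend only on the predictors and the penalty, so it is applied whether or not $u_t$ is predictable.

The bound (6) remains informative for targets such as the conditional mean, where $R(\tau)$ can be of order $1/T$. The order of the error in (7) cannot be improved. For least squares with independent data, the formula gives $\sigma^2T/(T-N)$ and the exact value is $\sigma^2(T-1)/(T-N-1)$.

### 3.2 Cross-validation and efficient tuning

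**Theorem 2.** *Under the conditions of Theorem 1, the following hold.*

*(i) For every $p$ there is a constant $C_p$, depending only on $p$ and $M$, such that*
$$
\Pr\big(|\hat R/\mathrm{MSFE}-1|>t/\sqrt T\big)\le C_pt^{-p},\qquad 1\le t\le\sqrt T.
$$

*(ii) LOO and GCV both equal $\big(\int\rho/g^2\big)\big/\big(\int1/g\big)^2+O_p(\sigma^2T^{-1/2})$.*

*(iii) If $z_n$ is replaced by an independent copy, the mean squared error is $\int\rho+O(\sigma^2/T)$.*

The three limits weight the same function $\rho$ in different ways. They agree when $g$ is constant. Corollary 1 shows how far apart they can otherwise be.

Part (i) leads to a forecast whose own MSFE, including the effect of tuning, is asymptotically minimal among the candidates.

**Theorem 3.** *Consider at most $T^M$ ridge forecasts $\hat y_i$ of $y_{n+h}$, which may differ in predictors and penalty. Suppose that each satisfies Assumptions 1 and 2, and that $\max_i\mathrm{MSFE}_i\le T^M\min_i\mathrm{MSFE}_i$. Let the weights $w_i$ sum to one and be proportional to $\exp(-T^{1/4}\log\hat R_i)$. Then, for $T\ge T_0$,*
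$$
E\Big(y_{n+h}-\sum_iw_i\hat y_i\Big)^2\le\big(1+CT^{-1/5}\big)\min_i\mathrm{MSFE}_i .
$$

### 3.3 Non-Gaussian innovations

Formula (7) extends to linear processes when the penalty is at least of the order of the largest eigenvalue of $\Sigma$ and of $\operatorname{tr}\Sigma/T$.

**Theorem 4.** *Let $z_t=\sum_j\Phi_j\xi_{t-j}$ with $\sum_j\|\operatorname{Var}(z_t)^{-1/2}\Phi_j\|\le M$. Suppose that the vectors $\xi_t$ are i.i.d., with independent, symmetric, log-concave coordinates of unit variance. If Assumption 1(ii)–(iii) holds, $\|\Sigma\|+\operatorname{tr}\Sigma/T\le M\lambda$ and $T\ge T_0$, then*
$$
\mathrm{MSFE}=\big(1+O(T^{-1/2})\big)\int|a_h|^2\rho .
$$

## 4 Application: vector autoregressions and diffusion index forecasts

In this section $h=1$ and $c=N/T$.

### 4.1 Large vector autoregressions

Let $x_{t+1}=\phi x_t+\varepsilon_{t+1}$ for a fixed scalar $\phi\in(0,1)$. The errors are i.i.d. Gaussian with any nonsingular covariance matrix and $\operatorname{Var}(\varepsilon_{1t})=1$. We forecast $y_{t+1}=x_{1,t+1}$ by least squares on all of $x_t$.

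**Corollary 1.** *Suppose that $c$ is bounded away from one from below. Let $b\in(0,\phi)$ solve $(\phi-b)(1-\phi b)=c\phi(1-b^2)$, and put*
$$
\nu=\frac{c(1-b^2)^2}{1-b^2-c(1+b^2)}.
$$
*Then*
$$
\mathrm{MSFE}=1+\frac\nu{1-b^2}+O(T^{-1}),\qquad \mathrm{LOO},\ \mathrm{GCV}=\frac b{\phi(1-c)^2}+O_p(T^{-1/2}).
$$
*The risk at an independent test point is $1+\{(\phi-b)^2+\nu\}/(1-\phi^2)+O(T^{-1})$.*

The table evaluates these formulas at $c=1/2$.

| $\phi$ | $b$ | MSFE | Cross-validation | Independent test point | $\operatorname{Var}(y_t)$ |
|---|---|---|---|---|---|
| $\downarrow0$ | 0.00 | 2.00 | 2.00 | 2.00 | 1.00 |
| 0.7 | 0.30 | 2.24 | 1.70 | 3.54 | 1.96 |
| 0.9 | 0.33 | 2.32 | 1.47 | 8.92 | 5.26 |

At $\phi=0.7$, cross-validation prefers the regression to the unconditional mean, although the regression is less accurate. At $\phi=0.9$, the independent-test risk makes the opposite mistake. The estimated own-lag coefficient is centered at $b$, far below $\phi$. In this example the implicit correction in (5) exactly offsets that bias.

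### 4.2 Diffusion index forecasts under weaker loadings

Let $x_t=\Lambda f_t+e_t$ and $y_{t+1}=f_t'\gamma+\varepsilon_{t+1}$, where $\Lambda'\Lambda=N^\alpha I_r$, $0<\alpha\le1$, and $r$ and $\gamma\ne0$ are fixed. The factors are i.i.d. $N(0,I_r)$ and the $\varepsilon_t$ are i.i.d. $N(0,\sigma_\varepsilon^2)$. Each idiosyncratic error is Gaussian with unit variance and a common, fixed spectral density $s>0$, with $\sum_j|js_j|<\infty$. All these processes are independent. Let $\varpi=\sum_{j\ge1}s_j^2$ be the sum of squared idiosyncratic autocorrelations.

Write $\mathrm{MSE}=E(\hat y-f_n'\gamma)^2$. We consider the penalties with $d_2\le3T/4$, which for $c\ge2$ and large $T$ are all $\lambda\ge0$. Let $\mathrm{MSE}^*$ be the infimum over these penalties.

**Corollary 2.** *Let $T\to\infty$ with $c$ bounded away from zero. Then $\mathrm{MSE}^*\to0$ if and only if $c/N^\alpha\to0$. For any sequence of such penalties with $\mathrm{MSE}\to0$,*
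$$
\mathrm{MSE}\sim\frac{r\sigma_\varepsilon^2}T+\frac{\|\gamma\|^2}{N^\alpha}+\frac{\|\gamma\|^2\kappa^2}{N^{2\alpha}}+\sigma_\varepsilon^2\,\frac{c+\varpi c^2}{\kappa^2}. \tag{8}
$$
*If $c/N^\alpha\to0$, there are two cases.*

*Case 1. Serially correlated errors ($\varpi>0$), or $N\asymp T$.*
$$
\mathrm{MSE}^*\sim\frac{r\sigma_\varepsilon^2}T+\frac{\|\gamma\|^2+2\sigma_\varepsilon\|\gamma\|\sqrt{c+\varpi c^2}}{N^\alpha}.
$$

*Case 2. Serially uncorrelated errors ($\varpi=0$).*
$$
\mathrm{MSE}^*\asymp\frac1T+\frac{\sqrt c}{N^\alpha}+\frac{c^2}{N^{2\alpha}}.
$$

When $N\asymp T$, the root mean squared error is of order $N^{-\alpha/2}$ for every $\alpha>0$, and serial correlation changes only a constant. This is in line with the robustness that Boot and Keijsers (2025) observe in simulations. Their bound under serial correlation, derived for a broader class of factor models, is $N^{-(3\alpha-1)/4}$ and requires $\alpha>1/3$.

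Now let $T=N^\vartheta$ with $\vartheta<1$, and $\varpi>0$. The exact consistency condition is $\alpha>1-\vartheta$, compared with their sufficient condition $\alpha>1-2\vartheta/3$. The exact rate is $N^{-(\alpha+\vartheta-1)/2}$. For $1-\vartheta/2<\alpha<1$, this is slower than their upper bound for principal components. The gap between the methods is therefore real. The responsible term, $\varpi c^2/\kappa^2$ in (8), is the cost of applying the implicit correction to unpredictable errors.

## 5 Conclusion

With many persistent predictors, the dependence between the forecast origin and the estimation sample has a first-order effect on accuracy. For ridge regression, this effect is described by the prediction filter of one scalar spectral density. The resulting risk can be estimated at rate $T^{-1/2}$ by criterion (4), which leads to efficient tuning where leave-one-out cross-validation can fail. Unit roots, heavy tails, and other forecasting methods remain open.

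## Appendix A Proofs

We write $Y=O_*(r)$ if, for every $p$, $(E\|Y\|^p)^{1/p}\le C_pr$ whenever $T\ge T_p$. The constants depend only on $p$ and $M$. Such bounds can be multiplied by Hölder's inequality and summed by Minkowski's inequality.

### A.1 Preliminary results: normalization and invertibility

Replace $x_t$ by $(\Sigma+\kappa I)^{-1/2}x_t$ and rotate. From now on,
$$
\Sigma=\operatorname{diag}(l_i)\preceq I,\qquad d_k=\operatorname{tr}\Sigma^k\le T,\qquad \|\Sigma^{-1/2}\Gamma_j\Sigma^{-1/2}\|\le\chi_j.
$$
The matrix $\kappa I$ in (2) becomes $P=I-\Sigma$. The forecast, $g$ and $\rho$ are unchanged. With $Z=X/\sqrt T$, define
$$
H=\begin{pmatrix}\eta I&Z\\Z'&-P\end{pmatrix},\qquad H^{-1}=\begin{pmatrix}K&L\\L'&-G\end{pmatrix}.
$$
Then
$$
\eta K+ZL'=I,\qquad Z'L+PG=I,\qquad KZ=LP,\qquad ZG=\eta L. \tag{A.1}
$$
It follows that $K=\eta K^2+LPL'\succeq0$ and $G=\eta L'L+GPG\succeq0$. This $K$ is a positive multiple of the one in Section 2.3. With $v=Ky$, the normal equations are $\eta v+X\hat\beta=y$ and $X'v/T=P\hat\beta$.

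**Lemma 1.** *$H^{-1}=O_*(1)$.*

*Proof.* Let $(b;a)$ be a unit vector with $\|H(b;a)\|=t\le1$. Taking the inner product with $(b;-a)$ gives
$$
\eta\|b\|^2+a'Pa\le t. \tag{A.2}
$$
Let $\mathcal I=\{i:l_i>1-1/(4M)\}$. Then $\|a_{\mathcal I^c}\|+\|\eta b\|\le C\sqrt t$, and the first block row gives $\|Z_{\mathcal I}a_{\mathcal I}\|\le C\sqrt t(1+\|Z\|)$. If $\eta\ge1/(4M)$, then $\|b\|\le C\sqrt t$. Otherwise we use the second block row, which gives $\|Z'b\|\le t+\|a\|$. It thus suffices to bound the moments of $\|Z\|$, of $1/\sigma_{\min}(Z_{\mathcal I})$ and, if $\eta<1/(4M)$, of $1/\sigma_{\min}(Z')$.

The covariance of $X$ is at most $M$ times that of a matrix with independent $N(0,\Sigma)$ rows. Hence $E\|X\|\le\sqrt M(\sqrt T+\sqrt{d_1})$. Gaussian concentration gives $\Pr(\|Z\|>B)\le e^{-TB^2/C}$ for $B\ge C$.

For a unit vector $a$ supported on $\mathcal I$, Assumption 1(iii) gives $\det\operatorname{Var}(Xa)\ge C^{-T}$. Bounding the density yields $\Pr(\|Za\|\le t)\le(Ct)^T$. Also,
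$$
|\mathcal I|\le d_2/(1-1/(4M))^2\le T-T/(2M).
$$

If $\eta<1/(4M)$, Assumption 2 gives $\operatorname{Var}(X'b)\succeq\Sigma/M$ for unit $b$. By Markov's inequality and concavity of the logarithm,
$$
\Pr(\|Z'b\|\le t)\le e^{T/2}\prod_i\Big(1+\frac{l_i}{Mt^2}\Big)^{-1/2}\le e^{T/2}\Big(1+\frac1{2Mt^2}\Big)^{-\frac12\sum_i\min(2l_i,1)}.
$$
Here $\sum_i\min(2l_i,1)\ge2d_1-d_2\ge T+T/(2M)$.

In both cases the unit vectors range over some $\mathbb R^m$ with $m\le T$, and the probability is at most $(Ct)^{m+T/(2M)}$ for small $t$. A net of mesh $t/B$ has at most $(3B/t)^m$ points, so
$$
\Pr(\sigma_{\min}\le t)\le(CBt^{1/(2M)})^T+e^{-TB^2/C}.
$$
Taking $B=t^{-1/(4M)}$ bounds this by $t^{T/C}$ for all $t\le1/C$. ∎

### A.2 Preliminary results: Toeplitz matrices

Call $\phi$ *regular* if $\sum_j(1+j^2)|\phi_j|^2\le C$. Regular functions are bounded. By the product and chain rules, their products and exponentials are regular, and so are $1/\phi$ and $\log\phi$ if $\phi\ge1/C$.

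Let $J_j$ be the $T\times T$ matrix with entries $1\{s-t=j\}$. Put $\mathsf T(\phi)=\sum_j\phi_jJ_j$ and $\langle B\rangle_j=\operatorname{tr}(BJ_j')/T$. Write $B\simeq\phi$ if $\phi$ is regular and $\|B-\mathsf T(\phi)\|_*\le C$. This relation is unaffected by perturbations of operator norm $O(1/T)$. Finally, let $\mathcal A(B)=\sum_j\langle B\rangle_j\Gamma_j$, which equals $E[Z'BZ]$ for nonrandom $B$.

**Lemma 2.**

*(i) If $B_1\simeq\phi$ and $B_2\simeq\psi$, then $B_1B_2\simeq\phi\psi$. If $\phi\ge1/C$ is regular, then $\mathsf T(\phi)^{-1}\simeq1/\phi$.*

*(ii) If $B\simeq\phi$, then $\langle B\rangle_j=\phi_j+O((1+|j|)/T)$. If $\phi$ is also even, then $\|\Sigma^{-1/2}(\mathcal A(B)-\int\phi S)\Sigma^{-1/2}\|\le C/T$.*

*(iii) If $g\ge1/C$ is regular, then $a_h$ is regular and $\sum_j(1+j^2)\pi_j^2\le C$.*

*Proof.* The entries of $\mathsf T(\phi\psi)-\mathsf T(\phi)\mathsf T(\psi)$ are $\sum_{m\notin\{1,\dots,T\}}\phi_{s-m}\psi_{m-t}$. This is a product of two matrices whose squared Frobenius norms are at most $\sum|j||\phi_j|^2$ and $\sum|j||\psi_j|^2$. The first claim of (i) follows, and $\psi=1/\phi$ gives the second.

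Part (ii) follows from $\langle\mathsf T(\phi)\rangle_j=(1-|j|/T)_+\phi_j$ and Assumption 1(ii).

For (iii), let $\Theta(z)=\exp\sum_{j\ge1}(\log g)_jz^j=\sum_j\Theta_jz^j$. Both $\Theta$ and $1/\Theta$ are regular on the unit circle. The claim follows from the Wiener–Kolmogorov formulas
$$
\sum_j\pi_jz^j=\Theta(z)^{-1}\sum_{j\ge0}\Theta_{j+h}z^j,\qquad a_h=\Theta(z)^{-1}\sum_{j<h}\Theta_jz^j,\qquad z=e^{-i\omega}. \qquad∎
$$

### A.3 Preliminary results: Gaussian calculus

Let $F$ be a vector-valued function of finitely many pairs $(x_t,u_t)$, where $u_t$ is a linear combination of $z_t$ with unit variance. We use two known results.

**Poincaré inequality** (Pisier, 1986). Let $|\nabla F|^2$ be the mean of $\|dF\|^2$ over independent directions $dx_t\sim N(0,\Sigma)$ and $du_t\sim N(0,1)$. The covariance of the data is at most $2M$ times that of these directions. Therefore
$$
|\nabla F|=O_*(r)\quad\Longrightarrow\quad F-EF=O_*(r). \tag{A.3}
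$$
For matrices we use the Frobenius norm here. The mean of $\|A\,dX\,B\|_F^2$ is $\|A\|_F^2\|\Sigma^{1/2}B\|_F^2$. If $F$ is *odd*, meaning that it changes sign when all the data do, then $EF=0$.

**Stein identities** (Bellec and Zhang, 2021). Let the vector $\xi$ and the scalar $\ell$ have mean zero and be jointly Gaussian with the data. Let column $m$ of $D$ be the derivative of $F$ in the direction $\operatorname{Cov}(\text{data},\xi_m)$. Then $\delta=\xi'F-\operatorname{tr}D$ satisfies
$$
E\delta=0,\qquad E[\delta\ell]=\operatorname{Cov}(\xi,\ell)'EF,\qquad E\delta^2=E[F'\operatorname{Var}(\xi)F]+E\operatorname{tr}D^2. \tag{A.4}
$$

Our functions are polynomials in the data and $H^{-1}$. Lemma 1 and a smooth truncation of $\|H^{-1}\|_F$ justify applying both results. Differentiating $H^{-1}$ gives
$$
dK=-L\,dZ'K-K\,dZ\,L',\quad dL=K\,dZ\,G-L\,dZ'L,\quad dG=-G\,dZ'L-L'dZ\,G. \tag{A.5}
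$$
Write $\bar K=EK$ and $\bar G=EG$.

**Lemma 3.** *For $T\ge T_0$, equation (2) has a unique solution. The function $g$ is regular, $g\ge1/C$, $\|Q\|\le C$, and*
$$
\eta+\operatorname{tr}(SQPQ)/T\ge1/C. \tag{A.6}
$$
*Moreover, $\|\bar K-\mathsf T(g)^{-1}\|\le C/T$, and*
$$
\frac{\operatorname{tr}(G\Gamma_j)}T=g_j-\eta1\{j=0\}+O_*\Big(\frac{\chi_j}T\Big),\qquad \langle K\rangle_j=(1/g)_j+O_*\Big(\frac{1+|j|}T\Big). \tag{A.7}
$$

*Proof. Step 1: an approximate solution.* By (A.3) and (A.5), for nonrandom $A$,
$$
\operatorname{tr}[A(K-\bar K)]\ \text{ and }\ \operatorname{tr}[A(G-\bar G)]\ \text{ are }\ O_*(\|A\|_F/\sqrt T). \tag{A.8}
$$
Gaussian integration by parts with (A.5) gives
$$
E[ZL']=E\big[\mathsf T(\operatorname{tr}(GS)/T)K-WL'\big],\qquad E[Z'L]=E\big[\mathcal A(K)G-W'L\big],
$$
where $W=T^{-1}\sum_jJ_jL\Gamma_j=O_*(1/T)$. Insert these in (A.1), and use (A.8) with $A=\Gamma_j$ and $A=J_j'$. With $\bar g=\eta+\operatorname{tr}(S\bar G)/T$, we obtain in operator norm
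$$
\mathsf T(\bar g)\bar K=I+O(1/T),\qquad (P+\mathcal A(\bar K))\bar G=I+O(1/T).
$$
The second equation implies $\bar G\succeq I/C$. Assumption 2 and $\eta+d_1/T=1$ then give $\bar g\ge1/C$. Also $|\bar g_j|\le C\chi_j$, so $\bar g$ is regular and $\bar K\simeq1/\bar g$.

Define $Q_\phi=(P+\int S/\phi)^{-1}$ and $\mathcal F(\phi)=\eta+\operatorname{tr}(SQ_\phi)/T$. Lemma 2 gives $\bar G=Q_{\bar g}+O(1/T)$. Hence $\mathcal F(\bar g)=\bar g+O(1/T)$ uniformly in $\omega$.

*Step 2: stability.* Let $m_\phi=\eta+\operatorname{tr}(SQ_\phi PQ_\phi)/T$. We claim that $m_\phi$ is bounded below whenever $\phi$ is even and bounded above and below by positive constants. This is clear if $\eta\ge1/M$. Otherwise $S\succeq\Sigma/M$. The matrix $A=\int S/\phi$ lies between $\Sigma/C$ and $C\Sigma$. By the min-max principle, the ordered eigenvalues $\tilde l_i$ of $Q_\phi^{1/2}AQ_\phi^{1/2}$ satisfy $\tilde l_i\ge l_i/C$ and $1-\tilde l_i\ge(1-l_i)/C$. Therefore
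$$
\operatorname{tr}(AQ_\phi PQ_\phi)=\sum_i\tilde l_i(1-\tilde l_i)\ge(d_1-d_2)/C.
$$
The claim follows because $\eta+(d_1-d_2)/T=1-d_2/T\ge1/M$.

The map $\mathcal F$ is monotone, and
$$
\frac d{dt}\frac{\mathcal F(t\phi)}t=-\frac{m_{t\phi}}{t^2}.
$$
With $t_\pm=1\pm C/T$ and $C$ large, it follows that $\mathcal F(t_-\bar g)\ge t_-\bar g$ and $\mathcal F(t_+\bar g)\le t_+\bar g$. Iterating $\mathcal F$ from $t_-\bar g$ thus yields a fixed point $g$ between $t_-\bar g$ and $t_+\bar g$.

If $\tilde g$ were another solution with $t=\max(\tilde g/g)>1$, then $\tilde g\le\mathcal F(tg)<tg$ everywhere, a contradiction. Exchanging $g$ and $\tilde g$ proves uniqueness. The remaining claims follow from $g=\bar g+O(1/T)$, $Q=\bar G+O(1/T)$, $|g_j|\le C\chi_j$ and (A.8). ∎

### A.4 Preliminary results: residuals and forecasts

Scale $y$ so that $\sigma=1$. Then $\|\Sigma^{-1/2}\mu_j\|\le\chi_j$, and $P\bar\beta=\int s_{xu}/g$ is bounded. Put
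$$
\Delta=\hat\beta-\bar\beta,\qquad \Omega=E[\Delta\Delta'],\qquad \epsilon^2=(1+d_2)/T.
$$
The normal equations become
$$
\eta v+X\Delta=u,\qquad X'v/T-P\Delta=P\bar\beta. \tag{A.9}
$$
Lemma 1 gives $v=O_*(\sqrt T)$ and $\Delta=O_*(1)$. Differentiating (A.9) gives
$$
dv=K(du-dX\Delta)-\frac{L\,dX'v}{\sqrt T},\qquad d\Delta=\frac{L'(du-dX\Delta)}{\sqrt T}+\frac{G\,dX'v}T. \tag{A.10}
$$
Note that $v$ and $L$ are odd, while $\Delta$, $K$ and $G$ are even.

Apply (A.4) with $\xi=Xa$ and $F=v$. By (A.10), the matrix of derivatives is
$$
D(a)=\sum_j\Big\{(\mu_j-\Gamma_j'\Delta)'a\;KJ_j-T^{-1/2}L\Gamma_ja\,v'J_j\Big\}. \tag{A.11}
$$
Define the mean-zero vector $\varphi$ by $a'\varphi=\{a'X'v-\operatorname{tr}D(a)\}/T$.

**Lemma 4.** *For any nonrandom unit vector $b\in\mathbb R^T$:*

*(i) $\|K-\bar K\|_F=O_*(\epsilon\sqrt T)$, $\Sigma^{1/2}L'b=O_*(\epsilon)$, $b'v=O_*(1)$ and $y_{n+h}-\hat y=O_*(1)$.*

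*(ii) $\Delta=Q\varphi+O_*(1/T)$, $\|E\Delta\|\le C/T$ and $\Sigma^{1/2}\Delta=O_*(\epsilon)$.*

*Proof.* By (A.1), $L=KZ+L\Sigma$. Since $E\|Z\Sigma^{1/2}\|_F^2=d_2$, we get $\|L\Sigma^{1/2}\|_F=O_*(\sqrt{d_2})$. Also $\|\Sigma^{1/2}G\Sigma^{1/2}\|_F\le\|G\|\sqrt{d_2}$. Inserting these bounds in (A.5) and (A.10) gives
$$
|\nabla K|=O_*(\epsilon\sqrt T),\qquad |\nabla(\Sigma^{1/2}L'b)|+|\nabla(\Sigma^{1/2}\Delta)|=O_*(\epsilon).
$$
The gradients of $b'v$ and of $y_{n+h}-\hat y=u_n-x_n'\Delta$ are $O_*(1)$, using $x_n=O_*(\sqrt T)$. Part (i) follows from (A.3), because its last three quantities are odd.

By (A.9) and (A.11),
$$
\varphi=P\bar\beta-\sum_j\langle K\rangle_j\mu_j+(P+\mathcal A(K))\Delta+T^{-3/2}\sum_j\Gamma_j'L'J_j'v .
$$
The last term is $O_*(1/T)$. By (A.7), the first two terms cancel up to $O_*(1/T)$, and $P+\mathcal A(K)=Q^{-1}+O_*(1/T)$. This proves the first claim of (ii). The others follow from $E\varphi=0$ and (A.3). ∎

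The next lemma is the key step. It treats dates inside and outside the sample in one identity.

**Lemma 5.** *Let $(b_t)_{t\in\mathbb Z}$ be nonrandom and supported on $\{1,\dots,T,n\}$, with $\|b\|\le C$. Write $(g*b)_s=\sum_jg_jb_{s-j}$ and $\tilde b=\sum_tb_te^{it\omega}$. Then*
$$
b_nx_n'\Delta+\sum_{s=1}^Tb_su_s=\sum_{s=1}^T(g*b)_sv_s+\delta_b+O_*(1/T), \tag{A.12}
$$
*where, for every mean-zero $\ell$ jointly Gaussian with the data,*
$$
|E[\delta_b\ell]|\le\frac CT\sqrt{\operatorname{Var}\ell},\qquad E\delta_b^2=\int|\tilde b|^2\operatorname{tr}(S\Omega)+O(\epsilon^2/T).
$$

*Proof.* Let $\delta_b$ be the variable in (A.4) for $\xi=\sum_tb_tx_t$ and $F=\Delta$. With $b^{(j)}=(b_{s-j})_{s=1}^T$, equation (A.10) gives
$$
D=\sum_j\Big\{T^{-1}(v'b^{(j)})\,G\Gamma_j+T^{-1/2}L'b^{(j)}(\mu_j-\Gamma_j'\Delta)'\Big\}.
$$
The scalar $(\mu_j-\Gamma_j'\Delta)'L'b^{(j)}$ is odd. By (A.5) and (A.10) its gradient is $O_*(\chi_j/\sqrt T)$, so the scalar is itself $O_*(\chi_j/\sqrt T)$. Together with (A.7) and $v'b^{(j)}=O_*(1)$, this gives
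$$
\operatorname{tr}D=\sum_{s=1}^T\big\{(g*b)_s-\eta b_s\big\}v_s+O_*(1/T).
$$
Now (A.12) follows from $\xi'\Delta=\operatorname{tr}D+\delta_b$ and $x_s'\Delta+\eta v_s=u_s$.

Lemma 4(i) gives $|\operatorname{tr}D^2|\le\|\Sigma^{1/2}D\Sigma^{-1/2}\|_F^2=O_*(\epsilon^2/T)$. The moment claims follow from (A.4), $\|\operatorname{Var}\xi\|\le C$ and $\|E\Delta\|\le C/T$. ∎

**Lemma 6.** *Equation (3) has a unique solution, and $V\succeq0$. Uniformly in $\omega$,*
$$
\operatorname{tr}(S\Omega)=\operatorname{tr}(SV)+O(\epsilon/T),\qquad \operatorname{tr}(SV)\le C\epsilon^2 .
$$
*Moreover, $E[vv']\simeq\rho/g^2$.*

*Proof.* Let $\bar\rho=s_u+\operatorname{tr}(S\Omega)$, which is regular, and let $\Psi=E[vv']$. Lemma 5 with $b_n=0$ gives $b'\mathsf T(g)v=b'u-\delta_b+O_*(1/T)$. Taking second moments for all unit vectors $b$ yields
$$
\|\mathsf T(g)\Psi\mathsf T(g)-\mathsf T(\bar\rho)\|\le C/T.
$$
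Hence $\Psi\simeq\bar\rho/g^2$.

Fix $\omega$ and put $A=\operatorname{Re}S(\omega)$, so that $0\preceq A\preceq M\Sigma$. Let $a_i$ be the columns of $QA^{1/2}$. Then $\|\sum_ia_ia_i'\|\le C$ and $\sum_ia_i'\Sigma a_i\le Cd_2$. By Lemma 4(ii) and (A.4),
$$
\operatorname{tr}(A\Omega)=\frac1T\sum_ia_i'\mathcal A(\Psi)a_i+\frac1{T^2}\sum_iE\operatorname{tr}D(a_i)^2+O(\epsilon/T).
$$
By Lemma 2(ii), replacing $\mathcal A(\Psi)$ with $\int\bar\rho S/g^2$ costs $O(d_2/T^2)$.

For the second sum, write $D(a)=D_0(a)+D_1(a)$, where $D_0(a)=\bar K\mathsf T(a's_{xu})$ and
$$
D_1(a)=\sum_j\Big\{\mu_j'a\,(K-\bar K)J_j-\Delta'\Gamma_ja\,KJ_j-T^{-1/2}L\Gamma_ja\,v'J_j\Big\}.
$$
In the norm $(\sum_i\|\cdot\|_F^2)^{1/2}$, $D_0$ is $O(\sqrt T)$. By Lemma 4, each of the three terms in braces is $O_*(\chi_j\epsilon\sqrt T)$. Dropping $D_1$ therefore costs $O(\epsilon/T)$. By Lemma 2 and homogeneity in $a$,
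$$
\operatorname{tr}D_0(a)^2=T\int\frac{(a's_{xu})^2}{g^2}+O\Big(\sum_j(1+j^2)(\mu_j'a)^2\Big).
$$
These remainders sum to $O(1)$ over the $a_i$. We have shown that
$$
\bar\rho=\rho^\circ+\mathcal L\bar\rho+O(\epsilon/T),
$$
where
$$
\rho^\circ=s_u+\frac1T\operatorname{tr}\Big[SQ\Big(\int\frac{s_{xu}s_{xu}'}{g^2}\Big)Q\Big],\qquad \mathcal L\phi=\frac1T\operatorname{tr}\Big[SQ\Big(\int\frac{\phi S}{g^2}\Big)Q\Big].
$$

Equation (3) is equivalent to $\rho=\rho^\circ+\mathcal L\rho$. The operator $\mathcal L$ is positive, and by (2) and (A.6),
$$
\mathcal Lg=g-\eta-\operatorname{tr}(SQPQ)/T\le(1-1/C)g.
$$
So $\mathcal L$ is a contraction on even functions in the norm $\sup|\phi/g|$. This gives existence, uniqueness and $\bar\rho=\rho+O(\epsilon/T)$. The stated bounds follow with Lemma 4(ii). Finally, iterating (3) from $V=0$ preserves $V\succeq0$, because $|a's_{xu}|^2\le s_u\,a'Sa$ for real $a$. ∎

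## Appendix B Proofs of the main results

### B.1 Proof of Theorem 1

The claims about (2) and (3) are in Lemmas 3 and 6. Take $b_n=1$ and $b_{T-j}=-\pi_j$ for $0\le j<T$. Without the truncation at $j<T$, the normal equations of prediction would give $(g*b)_s=0$ for all $s\le T$, and $|\tilde b|=|a_h|$. By Lemma 2(iii), the omitted coefficients have Euclidean norm $O(1/T)$. Lemma 4(i) then shows that $\sum_s(g*b)_sv_s=O_*(1/T)$, and Lemma 5 yields
$$
\hat y=x_n'\bar\beta+\sum_{j\ge0}\pi_ju_{T-j}+\delta_b+O_*(1/T).
$$
By Lemmas 5 and 6,
$$
E\delta_b^2=\int|a_h|^2\operatorname{tr}(SV)+O(\epsilon/T)=O(\epsilon^2).
$$
Let $\ell=\tau-x_n'\bar\beta-\sum_j\pi_ju_{T-j}$. Expanding the square of $\tau-\hat y=\ell-\delta_b+O_*(1/T)$ gives
$$
E(\tau-\hat y)^2=R(\tau)+O\big((\sqrt{\operatorname{Var}\ell}+\epsilon)/T\big).
$$
Since $\operatorname{Var}\ell\le R(\tau)$, this proves (6).

For $\tau=y_{n+h}$, we have $R(\tau)=\int|a_h|^2\rho$. To obtain (7), it remains to bound this quantity from below. Jensen's formula gives $\int\log|a_h|\ge0$, and $|a_h|\le C$. Hence there is a constant $t>0$ such that $|a_h|<t$ on at most a fraction $1/(2M)$ of the frequencies. Because $s_u\le M$ and $\int s_u=1$, we get $\int|a_h|^2\rho\ge t^2/2$. ∎

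### B.2 Proof of Theorem 2

*Part (i).* We have $\|\mathsf T(g)\iota_\omega-g(\omega)\iota_\omega\|\le\sum_j|g_j|\sqrt{|j|/T}$. Lemma 3 and (A.8) therefore give $k(\omega)=1/g(\omega)+O_*(T^{-1/2})$ for each $\omega$. The function $k$ has Lipschitz constant at most $T\|K\|$. A union bound over $T^2$ frequencies shows that $\hat g=1/k$ lies in $[1/C,C]$ outside an event of probability $C_pT^{-p}$. We work outside that event.

Both $\hat a_h\hat g$ and $a_hg$ are orthogonal in $L^2$ to the functions $e^{-ij\omega}$ with $j\ge h$, and $\hat a_h-a_h$ lies in their closed span. Thus
$$
\int|\hat a_h-a_h|^2\hat g=\int\overline{(\hat a_h-a_h)}\,a_h(g-\hat g).
$$
It follows that $\psi=\hat a_h\hat g-a_hg$ satisfies $\|\psi\|_2\le C\|k-1/g\|_2=O_*(T^{-1/2})$.

By Lemma 4(i), $\|I_v\|_2=O_*(1)$. As $I_v$ is a trigonometric polynomial of degree below $T$, we have $\sup I_v\le\sqrt{2T}\|I_v\|_2$. Hence
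$$
\Big|\hat R-\int|a_h|^2g^2I_v\Big|\le C\|\psi\|_2\|I_v\|_2+\|\psi\|_2^2\sup I_v=O_*(T^{-1/2}).
$$
For a regular even function $\phi$, the statistic $\int\phi I_v=v'\mathsf T(\phi)v/T$ has gradient $O_*(T^{-1/2})$. By (A.3) and Lemmas 2 and 6,
$$
\int\phi I_v=\int\phi\rho/g^2+O_*(T^{-1/2}). \tag{B.1}
$$
Take $\phi=|a_h|^2g^2$, and apply Theorem 1 and Markov's inequality.

*Part (ii).* For GCV, use (B.1) with $\phi=1$ and (A.7) with $j=0$. For LOO, (A.8) gives $K_{tt}=\bar K_{tt}+O_*(T^{-1/2})$. Lemmas 2 and 3 give $\bar K_{tt}\ge1/C$ and $\sum_t|\bar K_{tt}-\int1/g|\le C$. So $\min_tK_{tt}\ge1/C$ with probability tending to one. Since $v_t=O_*(1)$, replacing each $K_{tt}$ with $\int1/g$ costs $O_p(T^{-1/2})$.

*Part (iii).* The risk equals $1-2\mu_0'E\Delta+\operatorname{tr}(\Sigma\Omega)$. Apply Lemmas 4 and 6. ∎

### B.3 Proof of Theorem 3

Write $R_i=\mathrm{MSFE}_i$, $\hat e_i=y_{n+h}-\hat y_i$ and $q=T^{1/4}$. By convexity, the squared error of the combination is at most $\sum_iw_i\hat e_i^2$.

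By Theorem 2(i), $\max_i|\hat R_i/R_i-1|\le T^{-9/20}$ outside an event $\mathcal B$ of probability at most $C_pT^{M-p/20}$. Outside $\mathcal B$, the weights obey the nonrandom bound
$$
w_i\le(1+CT^{-1/5})\frac{R_i^{-q}}{\sum_jR_j^{-q}}.
$$
Hölder's inequality gives
$$
\frac{\sum_iR_i^{1-q}}{\sum_iR_i^{-q}}\le T^{M/q}\min_iR_i\le(1+CT^{-1/5})\min_iR_i.
$$
Lemma 4(i) and the lower bound in B.1 give $(E\hat e_i^4)^{1/2}\le CR_i$. So $\mathcal B$ contributes at most $CT^{2M}\Pr(\mathcal B)^{1/2}\min_iR_i$, which is negligible for $p$ large. ∎

### B.4 Proof of Theorem 4

In the original coordinates, $\lambda\le\kappa\le\lambda+\operatorname{tr}\Sigma/T$. Hence $\eta\ge1/(1+M)$ and $P\succeq I/(1+M)$. Assumption 2 holds with constant $1+M$, and (A.2) gives $\|H^{-1}\|\le1+M$ for all data. Let $\hat e=u_n-x_n'\Delta$. By Theorem 1, it suffices to show that $E\hat e^2$ changes by $O(T^{-1/2})$ when the innovations are made Gaussian. We use Lindeberg's method.

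*Step 1: reduction to one coordinate.* For a finite set $B$ of pairs $(t,i)$, let $E_B$ denote expectation when $\xi_{ti}$ has its true law on $B$ and is standard normal elsewhere. As $B$ increases to all pairs, $E_B\hat e^2\to E\hat e^2$. Include each pair of a given finite set independently with a common probability, and differentiate with respect to that probability. This shows that it suffices to prove, for every $B$,
$$
\sum_{t,i}\big|E_{B\cup(t,i)}\hat e^2-E_{B\setminus(t,i)}\hat e^2\big|\le CT^{-1/2}. \tag{B.2}
$$
The first three moments agree. With $\partial=\partial/\partial\xi_{ti}$, Taylor's formula bounds each term by $C\sup\|\partial^4\hat e^2\|_{L^2}$. The supremum is over the laws that agree with $E_B$, except that $\xi_{ti}$ is either type of variable multiplied by a number in $[0,1]$.

*Step 2: bounds under these laws.* Each law is a product of symmetric log-concave laws with variances at most one. It satisfies the Poincaré inequality with an absolute constant (Bobkov, 1999), and hence its $L^p$ version (Milman, 2009). So (A.3) holds for scalar functions. For a unit vector $a$, the odd functions $v_s$, $\hat e$ and $a'Gx_n$ have gradients $O_*(1)$ and are therefore $O_*(1)$.

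Let $w=Lx_n/\sqrt T=O_*(1)$. The gradients of $w_s$ and $a'\Delta$ are $O_*(T^{-1/2})$. The same bound controls the change in their means when one coordinate is altered. Thus
$$
w_s=E_Bw_s+O_*(T^{-1/2}),\qquad a'\Delta=a'E_B\Delta+O_*(T^{-1/2}).
$$
Put $m_s=|E_Bw_s|+T^{-1/2}$ for $1\le s\le T$, $m_n=1$, and $m_s=0$ otherwise. Then $\sum m_s^2\le C$ and $\sum m_s\le C\sqrt T$.

*Step 3: derivatives.* Write $\partial x_s=\psi_{s-t,i}$ and $\partial u_s=\upsilon_{s-t,i}$. Define
$$
p_{ji}=\|\psi_{ji}\|/\sqrt T,\qquad q_{ji}=p_{ji}+|\upsilon_{ji}-\psi_{ji}'E_B\Delta|,
$$
and let $p_i=\sum_jp_{ji}$ and $q_i=\sum_jq_{ji}$. The condition on $\Phi_j$, the bound $d_1\le T$ and Minkowski's inequality give $p_i\le CT^{-1/2}$ and $\sum_iq_i^2\le C$.

Repeated differentiation of (A.9) gives
$$
\partial^k\begin{pmatrix}v/\sqrt T\\\Delta\end{pmatrix}=k!\,H^{-1}(-\partial H\,H^{-1})^{k-1}\mathbf p,\qquad \mathbf p=\begin{pmatrix}(\partial u-\partial X\Delta)/\sqrt T\\-\partial X'v/T\end{pmatrix}.
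$$
Let $\mathbf l=H^{-1}(0;x_n)=(\sqrt Tw;-Gx_n)$. We have $\|\partial H\|\le p_i$, and Step 2 gives
$$
\mathbf p=O_*\Big(\frac{q_i}{\sqrt T}\Big),\qquad \mathbf l'\mathbf p=O_*\Big(\sum_sm_sq_{s-t,i}\Big),\qquad \partial H\,\mathbf l=O_*\Big(\sqrt T\sum_sm_sp_{s-t,i}\Big).
$$
Including the terms in which $\partial$ acts on $(x_n,u_n)$, we find
$$
\partial\hat e=O_*\Big(\sum_sm_sq_{s-t,i}\Big),\qquad \partial^k\hat e=O_*\Big(q_ip_i^{k-2}\sum_sm_sp_{s-t,i}\Big),\quad k=2,3,4.
$$
As a sequence in $t$, the bound on $\partial^k\hat e$ has $\ell^2$ norm at most $Cq_ip_i^{k-1}$ and $\ell^1$ norm at most $C\sqrt Tq_ip_i^{k-1}$, by Young's inequality. Since
$$
\partial^4\hat e^2=2\hat e\,\partial^4\hat e+8\,\partial\hat e\,\partial^3\hat e+6(\partial^2\hat e)^2,
$$
the sum in (B.2) is at most $C\sum_i(\sqrt Tq_ip_i^3+q_i^2p_i^2)\le CT^{-1/2}$. ∎

### B.5 Proof of Corollary 1

Least squares is invariant to linear transformations of $x_t$, so we may take $\operatorname{Var}(\varepsilon_t)=I$. Then $S=sI$ with $s=|1-\phi z|^{-2}$ and $z=e^{-i\omega}$. Since $\kappa=0$, dividing $g$ and $Q$ by $\eta$ replaces $\eta$ with one in (2) and changes none of the risk formulas.

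Put $m=\phi/b$ and $q=(\phi-b)(1-\phi b)/b=cm(1-b^2)$. Then
$$
g=1+qs=m|1-bz|^2s
$$
satisfies $\int s/g=c/q$. It therefore solves (2) with $Q=(q/c)I$. Also $\int1/g=1-c$ and $\exp\int\log g=m$.

We find $\bar\beta=(b,0,\dots,0)'$ and $s_u=g/m$. The only nonzero entry of $s_{xu}/g$ is $\bar z/\{m(1-b\bar z)\}$, whose square integrates to zero. So $\rho=g/m+\nu s$ with $\nu=\operatorname{tr}V$. Using $\int|1-bz|^{-4}=(1+b^2)/(1-b^2)^3$, equation (3) becomes
$$
\nu=\frac{q^2}c\int\frac{s\rho}{g^2}=c(1-b^2)+\nu c\,\frac{1+b^2}{1-b^2}.
$$
This gives the stated value of $\nu$. Finally,
$$
m\int\frac\rho g=1+\frac\nu{1-b^2},\qquad \int\frac\rho{g^2}=\int\frac\rho g-\frac{c\nu}q=\frac1m,\qquad \int\rho=1+\frac{(\phi-b)^2+\nu}{1-\phi^2}.
$$
Apply Theorems 1 and 2. ∎

### B.6 Proof of Corollary 2

We use the original coordinates, with $\theta=N^\alpha$ and $S=\Lambda\Lambda'+sI$. By Theorem 1, $m_0=\int1/g$ and $m_1=\int s/g$ are bounded above and below. We have
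$$
Q=\big((\kappa+m_1)I+m_0\Lambda\Lambda'\big)^{-1},\qquad \bar\beta=(1-B)\frac{\Lambda\gamma}\theta,\qquad B=\frac{\kappa+m_1}{\kappa+m_1+\theta m_0}.
$$
The process $\zeta_t=f_t'\gamma-x_t'\bar\beta$ has spectral density $s_\zeta=\|\gamma\|^2\{B^2+(1-B)^2s/\theta\}$, and $u_t=\zeta_t+\varepsilon_{t+1}$. Hence $\sigma\asymp1$, and (5) becomes
$$
R=\int|a_1|^2\{s_\zeta+\operatorname{tr}(SV)\}+\sigma_\varepsilon^2\sum_j\pi_j^2. \tag{B.3}
$$

The normal equations for $\pi$ are $\sum_j\pi_jg_{i-j}=g_{i+1}=s_{i+1}\operatorname{tr}Q/T$ for $i\ge0$. Their Toeplitz operator has spectrum in $[\min g,\max g]$, so $\sum_j\pi_j^2\asymp\varpi c^2/(1+\kappa)^2$.

The matrix $V$ is block diagonal with respect to the column space of $\Lambda$. On the orthogonal complement it equals $T^{-1}(\kappa+m_1)^{-2}\int s\rho/g^2$ times the identity, and $\rho\ge\sigma_\varepsilon^2$. With Lemma 6,
$$
\frac c{(1+\kappa)^2}\lesssim\operatorname{tr}(SV)\lesssim\epsilon^2\asymp\frac1T+\frac c{(1+\kappa)^2}.
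$$
By (6) and (B.3), $\mathrm{MSE}\to0$ if and only if
$$
\kappa/\theta\to0\quad\text{and}\quad(c+\varpi c^2)/\kappa^2\to0. \tag{B.4}
$$
Since $N/(1+\kappa)\le d_1\le T$, we always have $1+\kappa\ge c$. So (B.4) requires $c/\theta\to0$. Conversely, every $\kappa\ge2c$ has $d_1\le r+T/2$ and corresponds to an admissible penalty. If $c/\theta\to0$, then $\kappa=\sqrt{c\theta}$ is admissible and satisfies (B.4).

Under (B.4), $g\to1$ uniformly. Indeed, $g\equiv1$ if $\varpi=0$, and $d_1/T\to0$ otherwise. Therefore $|a_1|\to1$ and $\rho\to\sigma_\varepsilon^2$ uniformly, $B\sim\kappa/\theta$, and $\sum_j\pi_j^2=(1+o(1))\varpi c^2/\kappa^2$. Since $\|\Sigma^{-1/2}s_{xu}\|^2\le Cs_\zeta\to0$, equation (3) gives
$$
\operatorname{tr}(\Sigma V)\sim\sigma_\varepsilon^2d_2/T\sim\sigma_\varepsilon^2(r/T+c/\kappa^2).
$$
Substituting in (B.3) shows that $R$ is asymptotic to the right-hand side of (8). As $R\gtrsim\epsilon^2\ge1/T$, the error in (6) is $o(R)$. This proves (8).

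In Case 1, expression (8) is minimized at $\kappa^2=\theta\sigma_\varepsilon\sqrt{c+\varpi c^2}/\|\gamma\|$, which is eventually admissible and satisfies (B.4). In Case 2, the lower bound follows from (8) and $1+\kappa\ge c$. It is attained up to a constant by $\kappa=\max(2c,\theta^{1/2}c^{1/4})$. ∎
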